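\documentclass{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FO}{\ensuremath{\mathrm{FO}}}
\newcommand{\DA}{\ensuremath{\mathbf{DA}}}
\newcommand{\J}{\ensuremath{\mathbf{J}}}
\newcommand{\V}{\ensuremath{\mathbf{V}}}
\newcommand{\sdp}{\mathbin{**}}

\title{A short proof of the identities for the alternation hierarchy
in two-variable logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krebs and Straubing showed that each level of the quantifier alternation
hierarchy of $\FO^2[<]$ is defined by two identities, and is therefore
decidable. We give a short proof that uses neither categories nor a
local-global theorem. We label each position of a word with the short
subwords on its two sides, and check that the syntactic monoid of the
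labeled languages satisfies the identities one level down.
\end{abstract}

\section{Introduction}

Counting blocks of quantifiers divides $\FO^2[<]$, first-order logic with
two variables over finite words, into a hierarchy, which Weis and
Immerman~\cite{WI} proved to be infinite. Straubing~\cite{St} showed that a
regular language lies in level $n$ exactly when its syntactic monoid lies in
$\V_n$, where $\V_1=\J$ and $\V_{n+1}=\V_n\sdp\J$. This description gives no
membership test by itself. He also found identities that hold in $\V_n$, and
conjectured that they define it. Krebs and Straubing~\cite{KS} proved the
conjecture, and with it the decidability of every level. Here we give a
simpler proof of their theorem, in both directions.

The hard direction is to place a monoid $M$ in $\V_n\sdp\J$, knowing only
that it satisfies the identities of level $n+1$. For this one needs a monoid
in $\V_n$ that computes products in $M$, once each letter has been annotated
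with the short subwords to its left and right. In~\cite{KS} this monoid is
assembled from the base monoids of a kernel category. A local-global theorem
shows that the assembled monoid works. A factorization lemma, proved by
induction on the alphabet, is used to show that its parts lie in $\V_n$.

We take instead the syntactic monoid of the annotated languages, which works
by definition. By induction, it is enough to check that this one monoid
satisfies the identities of level $n$. The check is easy because of a
feature of the identities: \emph{every variable occurs under an
$\omega$-power}. In an instance of either side, therefore, every annotated
letter occurs twice. Since sets of subwords grow monotonically, the
annotation must be constant along such a factor, and one side can be
exchanged for the other without disturbing it. The categories, the base
monoids, the local-global theorem and the induction on the alphabet all drop
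out. What remains is this observation and one standard lemma on right
ideals, which we prove. We use~\cite{St} only to translate the algebraic
theorem into logic.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:exchange} contains
the observation on repeated letters, and Section~\ref{sec:identities} proves
the theorem. Section~\ref{sec:general} is a supplement, on which the main
proof does not depend. It recovers the further result of~\cite{KS}, credited
there to Steinberg, that $\V\mapsto\V\sdp\J$ preserves decidability, and it
lowers the subword length needed from $|M|(|A|^2+|A|)/2$ to $|M|$.

Decidability of the levels has several other proofs, through different
characterizations. Kufleitner and Weil~\cite{KW} obtained it independently,
using rankers and the Trotter--Weil hierarchy. Kufleitner and
Lauser~\cite{KL} treat the logic with successor by string rewriting and
relativization; Fleischer, Kufleitner and Lauser~\cite{FKL} treat the
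half-levels by ordered block products; and Place~\cite{Pl} treats many
signatures at once by mixed polynomial closure. Our proof is closest
to~\cite{KS}, from which we keep the induction on $n$, the annotation by
subwords, and the calculation~\eqref{eq:main} below. The necessity of the
identities is due to Straubing~\cite{St}. Lemma~\ref{lem:ideal} is the
familiar $\mathcal R$-factorization argument for the pseudovariety \DA;
compare~\cite{TW,KW}. Treating inconsistent annotations as a zero is also an
old device, found in the consolidation of a category~\cite{Ti} and in the
well-formed words of Place and Zeitoun~\cite{PZ}. Our contribution is to
verify the identities directly in the resulting monoid.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite monoids and identities}

We assume the elementary facts about finite monoids and regular languages,
as in~\cite{Pi}. Finitely many regular languages $L_i\subseteq\Sigma^*$ have
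a joint \emph{syntactic monoid}. It is the finite quotient of $\Sigma^*$
that identifies $U$ and $V$ when
\[
ZUY\in L_i\iff ZVY\in L_i\qquad\text{for all $i$ and all }Z,Y\in\Sigma^*.
\]
A \emph{pseudovariety} is a class of finite monoids closed under submonoids,
quotients and finite direct products.

The idempotent power of an element $s$ of a finite monoid is written
$s^\omega$. An \emph{exponent} for the monoid is an integer $\ell\geq 2$
such that $s^\ell=s^\omega$ for all $s$; finitely many finite monoids always
have a common exponent. \emph{Terms} are formed from variables
$x_1,x_2,\ldots$ by products and $\omega$-powers. Once $\ell$ is fixed, we
write $t[w_1,\ldots,w_r]$ for the word obtained from a term $t$ by putting
$w_i$ for $x_i$ and $\ell$ for $\omega$. A homomorphism $g$ into a monoid
with exponent $\ell$ sends this word to the value
$t(g(w_1),\ldots,g(w_r))$.

A finite monoid is \emph{aperiodic} if it satisfies $x^\omega=xx^\omega$.
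The pseudovariety \J\ is the class of aperiodic monoids satisfying
$(xy)^\omega=(yx)^\omega$. In such a monoid,
\begin{equation}\label{eq:J}
e=(xay)^\omega\quad\text{implies}\quad ea=e=ae.
\end{equation}
Indeed, with $b=yx$ we have $e=(ab)^\omega=(ba)^\omega$, so
$bea=(ba)^\omega ba=e$. Iterating gives $e=b^\omega ea^\omega$, whence
$ea=e$. The other equation is symmetric.

\subsection{Subwords}

A \emph{subword} of $w\in A^*$ is a subsequence of its letters. Let
$\psi_k(w)$ be the set of subwords of $w$ of length at most $k$. As
$\psi_k(ww')$ depends only on $\psi_k(w)$ and $\psi_k(w')$, these sets form
a finite monoid $N_k$, and $\psi_k:A^*\to N_k$ is a homomorphism. For
$j\geq k$, the set $\psi_k(w^j)$ consists of all words of length at most $k$
in the letters of $w$. Hence $N_k\in\J$.

Matching each letter as early as possible shows the following.
\begin{equation}\label{eq:greedy}
\parbox{0.8\textwidth}{If the letter $a_i$ does not occur in the word $w_i$
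for $1\leq i\leq r$, then $a_1\cdots a_r$ is a subword of no proper prefix
of $w_1a_1\cdots w_ra_r$.}
\end{equation}

\subsection{Two-sided semidirect products}

Given a homomorphism $\psi:A^*\to N$ into a finite monoid, put
$\Sigma=N\times A\times N$. The \emph{annotation} of $w=a_1\cdots a_r$ is
the word
\[
\tau(w)=(p_1,a_1,q_1)\cdots(p_r,a_r,q_r)\in\Sigma^*,
\]
where $p_i=\psi(a_1\cdots a_{i-1})$ and $q_i=\psi(a_{i+1}\cdots a_r)$. The
homomorphism $\pi:\Sigma^*\to A^*$ that keeps the middle components recovers
$w$ from $\tau(w)$. The set $\tau(A^*)$ is regular, being defined by the
local conditions
\[
p_1=q_r=1,\qquad p_{i+1}=p_i\psi(a_i),\qquad q_i=\psi(a_{i+1})q_{i+1}.
\]
Thus $\tau(L)=\tau(A^*)\cap\pi^{-1}(L)$ is regular whenever $L$ is.

We define the product as in~\cite{KS}. Let $\phi:A^*\to M$ be a homomorphism
onto a finite monoid; the choice of $A$ and $\phi$ is immaterial. Then
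$M\in\V\sdp\J$ if there are homomorphisms $\psi:A^*\to N\in\J$ and
$h:\Sigma^*\to K\in\V$ such that $\phi(w)$ depends only on $\psi(w)$ and
$h(\tau(w))$. In this case we say that $(\psi,h)$ \emph{computes} $\phi$.

\section{An exchange lemma for annotated words}\label{sec:exchange}

Say that a pair of words $(z,y)$ \emph{absorbs} a letter $b$, with respect
to $\psi$, if $\psi(zb)=\psi(z)$ and $\psi(by)=\psi(y)$. On absorbed
letters, annotation behaves like a homomorphism.

\begin{lemma}\label{lem:absorb}
Suppose $(z,y)$ absorbs every letter in $B\subseteq A$. Write $\tau(zy)=ZY$
with $|Z|=|z|$, and define a homomorphism $\lambda:B^*\to\Sigma^*$ by
$\lambda(b)=(\psi(z),b,\psi(y))$. Then for all $u\in B^*$,
\[
\tau(zuy)=Z\lambda(u)Y\quad\text{and}\quad\psi(zuy)=\psi(zy).
\]
In particular, if $(\psi,h)$ computes $\phi$, then $h(\lambda(u))$
determines $\phi(zuy)$.
\end{lemma}

\begin{proof}
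We have $\psi(zu)=\psi(z)$ and $\psi(uy)=\psi(y)$ for all $u\in B^*$. So
inserting $u$ between $z$ and $y$ changes neither the image under $\psi$ nor
the labels of the old positions. The same equations, applied to the prefixes
and suffixes of $u$, give the labels of the new positions.
\end{proof}

When $\psi=\psi_k$, repetition forces absorption.

\begin{lemma}\label{lem:exchange}
Let $\psi=\psi_k$. Suppose $ZUY$ is an annotation, and every letter of $U$
occurs in $U$ at least twice. Then $(\pi(Z),\pi(Y))$ absorbs every letter of
$\pi(U)$, and $ZVY$ is an annotation for every word $V$ in the letters
of~$U$.
\end{lemma}

\begin{proof}
Whenever $(p,a,q)$ occurs before $(p',a',q')$ in an annotation, we have the
inclusions of sets of subwords
\begin{equation}\label{eq:mono}
p\subseteq p\psi(a)\subseteq p',\qquad q'\subseteq\psi(a')q'\subseteq q.
\end{equation}
A letter $(p,a,q)$ that occurs twice therefore satisfies $p\psi(a)=p$ and
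$\psi(a)q=q$. Put $z=\pi(Z)$ and $y=\pi(Y)$. Reading $U$ from the left, we
find that every first component is $\psi(z)$; reading it from the right,
that every third component is $\psi(y)$. The equations $p\psi(a)=p$ and
$\psi(a)q=q$ now say that $(z,y)$ absorbs the letters of $\pi(U)$. Moreover
$U=\lambda(\pi(U))$ and $V=\lambda(\pi(V))$, so Lemma~\ref{lem:absorb} gives
first $\tau(zy)=ZY$ and then $\tau(z\pi(V)y)=ZVY$.
\end{proof}

\section{Identities for the levels of the alternation hierarchy}
\label{sec:identities}

Straubing's terms are $u_1=(x_1x_2)^\omega$, $v_1=(x_2x_1)^\omega$, and
\begin{align*}
u_{n+1}&=(x_1\cdots x_{2n}x_{2n+1})^\omega\,u_n\,
         (x_{2n+2}x_1\cdots x_{2n})^\omega,\\
v_{n+1}&=(x_1\cdots x_{2n}x_{2n+1})^\omega\,v_n\,
         (x_{2n+2}x_1\cdots x_{2n})^\omega.
\end{align*}
In both $u_n$ and $v_n$, the variables are exactly $x_1,\ldots,x_{2n}$, and
each occurs under an $\omega$-power.

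\begin{theorem}[Krebs and Straubing]\label{thm:main}
For every $n\geq1$, a finite monoid belongs to $\V_n$ if and only if it is
aperiodic and satisfies $u_n=v_n$.
\end{theorem}

Both identities can be checked on the multiplication table of a syntactic
monoid. By~\cite{St}, one can therefore decide whether a regular language
lies in level $n$, and compute the least level of a language definable in
$\FO^2[<]$.

\begin{proof}
The case $n=1$ is the definition of \J. We assume the theorem for $n$ and
prove it for $n+1$. Let $\phi:A^*\to M$ be onto a finite monoid.

\medskip\noindent\emph{Necessity.}
Suppose $(\psi,h)$ computes $\phi$, with $N\in\J$ and $K\in\V_n$, and let
$\ell$ be an exponent for $M$, $N$ and $K$. Given
$w_1,\ldots,w_{2n+2}\in A^*$, put
\begin{align*}
z&=(w_1\cdots w_{2n}w_{2n+1})^\ell, & u&=u_n[w_1,\ldots,w_{2n}],\\
y&=(w_{2n+2}w_1\cdots w_{2n})^\ell, & v&=v_n[w_1,\ldots,w_{2n}].
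\end{align*}
By~\eqref{eq:J}, the pair $(z,y)$ absorbs every letter of
$w_1\cdots w_{2n}$, so Lemma~\ref{lem:absorb} applies. By induction $K$
satisfies $u_n=v_n$. Hence $h(\lambda(u))=h(\lambda(v))$, and so
$\phi(zuy)=\phi(zvy)$. This is the identity $u_{n+1}=v_{n+1}$ at the
arbitrary elements $\phi(w_i)$. The same argument with $z=y=u=w^\ell$ and
$v=w^{\ell+1}$ transfers aperiodicity from $K$ to $M$.

\medskip\noindent\emph{Sufficiency.}
Suppose $M$ is aperiodic and satisfies $u_{n+1}=v_{n+1}$. Giving every
variable after $x_2$ the value $1$, we get
\begin{equation}\label{eq:DA}
(cd)^\omega=(cd)^\omega(dc)^\omega(cd)^\omega\qquad\text{for all }c,d\in M.
\end{equation}
Let $\psi=\psi_k$ with $k=|M|$. We use the following consequence
of~\eqref{eq:DA}, proved at the end of the section.

\begin{lemma}\label{lem:ideal}
If $\psi(zw)=\psi(z)$, then $\phi(z)\in\phi(zw)M$. If $\psi(wy)=\psi(y)$,
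then $\phi(y)\in M\phi(wy)$.
\end{lemma}

Let $h:\Sigma^*\to K$ be the projection onto the syntactic monoid of the
regular languages
\[
L_m=\tau(\phi^{-1}(m)),\qquad m\in M.
\]
The element $h(\tau(w))$ determines which $L_m$ contains $\tau(w)$, so
$(\psi,h)$ computes $\phi$. It remains to show that $K\in\V_n$. By
induction, this means that $K$ is aperiodic and satisfies $u_n=v_n$.

Let $\ell\geq2$ be an exponent for $M$ and $K$. Take any
$W_1,\ldots,W_{2n}\in\Sigma^*$, and put
\[
U=u_n[W_1,\ldots,W_{2n}],\qquad V=v_n[W_1,\ldots,W_{2n}].
\]
These two words have the same letters, and each letter occurs at least twice
in both. Given $Z,Y\in\Sigma^*$, we must show that $ZUY$ and $ZVY$ belong to
the same languages $L_m$. If neither is an annotation, they belong to none.
Otherwise, by Lemma~\ref{lem:exchange}, both are annotations, and
$(z,y)=(\pi(Z),\pi(Y))$ absorbs every letter of
$w=\pi(W_1\cdots W_{2n})$. Put $s_i=\phi(\pi(W_i))$ for $i\leq 2n$.
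Lemma~\ref{lem:ideal} provides $s_{2n+1},s_{2n+2}\in M$ with
\[
\phi(z)=\phi(z)\,(s_1\cdots s_{2n}s_{2n+1}),\qquad
\phi(y)=(s_{2n+2}s_1\cdots s_{2n})\,\phi(y).
\]
These equations remain true when the two products in parentheses are raised
to the power $\omega$. Therefore
\begin{equation}\label{eq:main}
\begin{split}
\phi(\pi(ZUY))&=\phi(z)\,u_{n+1}(s_1,\ldots,s_{2n+2})\,\phi(y)\\
&=\phi(z)\,v_{n+1}(s_1,\ldots,s_{2n+2})\,\phi(y)=\phi(\pi(ZVY)),
\end{split}
\end{equation}
and the two annotations lie in the same $L_m$. Thus $K$ satisfies $u_n=v_n$.

For aperiodicity take $U=W^\ell$ and $V=W^{\ell+1}$, with $W\in\Sigma^*$. By
Lemma~\ref{lem:exchange}, either both of $ZUY$ and $ZVY$ are annotations or
neither is. They have the same image under $\phi\circ\pi$ because $M$ is
aperiodic. Hence $h(U)=h(V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ideal}]
Condition~\eqref{eq:DA} is left-right symmetric, so it is enough to prove
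the first assertion. Read $zw$ from the left, and mark each position at
which the right ideal generated by the image of the current prefix becomes
strictly smaller. Displaying the marked letters gives
\[
zw=w_1a_1\cdots w_ra_rw_{r+1},\qquad r<|M|.
\]
We claim that $a_i$ does not occur in $w_i$. Suppose $w_i=fa_ig$, and put
$s=\phi(w_1a_1\cdots a_{i-1}w_i)$ and $d=\phi(a_ig)$. No position of $w_i$
is marked, so $\phi(w_1a_1\cdots a_{i-1}f)=sc$ for some $c\in M$. Then
$s=scd=s(cd)^\omega$, and~\eqref{eq:DA} gives
\[
s=s(dc)^\omega(cd)^\omega\in s\phi(a_i)M.
\]
This contradicts the marking of $a_i$, and proves the claim.

Since $\psi(zw)=\psi(z)$, the word $a_1\cdots a_r$ is a subword of $z$.
By~\eqref{eq:greedy}, all the marked positions lie in $z$. Hence
$\phi(zw)M=\phi(z)M$.
\end{proof}

\section{Decidability for a general left factor}\label{sec:general}

For an arbitrary pseudovariety \V\ there are no identities at hand to check,
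and we return to the base monoids of~\cite{KS}. Let $\phi:A^*\to M$ be onto
any finite monoid, and let $\psi=\psi_k$ with $k\geq|M|$. For $p,q\in N_k$
put
\[
B_{p,q}=\{b\in A: p\psi(b)=p,\ \psi(b)q=q\}.
\]
Identify $u,v\in B_{p,q}^*$ if $\phi(zuy)=\phi(zvy)$ whenever $\psi(z)=p$
and $\psi(y)=q$. This is a congruence, and we call the quotient $M_{p,q}$.

\begin{theorem}\label{thm:general}
Let \V\ be a pseudovariety containing a nontrivial monoid. Then
$M\in\V\sdp\J$ if and only if $M_{p,q}\in\V$ for all $p,q\in N_k$.
\end{theorem}

The hypothesis on \V\ is needed. If $A=\{a,b\}$ and $\phi$ records the first
letter of a word, then every $M_{p,q}$ is trivial and $M\notin\J$, whereas
$\V\sdp\J=\J$ for the trivial pseudovariety \V. In that case, of course, the
product is decidable anyway.

The sets $\phi(\psi^{-1}(p))$ can be read off the submonoid of $M\times N_k$
generated by the pairs $(\phi(a),\psi(a))$. From them one computes each
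$M_{p,q}$ as a quotient of $\phi(B_{p,q}^*)$. This gives:

\begin{corollary}[Steinberg; Krebs and Straubing]
Membership in $\V\sdp\J$ is decidable whenever membership in \V\ is.
\end{corollary}

We need a pumping lemma. The factorization in its proof goes back to
Simon~\cite{Si}.

\begin{lemma}\label{lem:pump}
Let $\chi:A^*\to N\in\J$ be a homomorphism. If $(z,y)$ absorbs the letters
in $B$ with respect to $\psi$, then some pair $(z',y')$ with
$\phi(z')=\phi(z)$ and $\phi(y')=\phi(y)$ absorbs them with respect to
$\chi$.
\end{lemma}

\begin{proof}
We may assume $B\neq\emptyset$, and by symmetry we construct only $z'$. Let
$w$ be a word whose set of letters is $B$. Factor $zw=z_1\cdots z_r$ by
repeatedly cutting off the shortest prefix that contains all the letters of
the remaining word. The last letter $a_i$ of $z_i$ occurs nowhere else in
$z_i$. For $j=\min(r,k)$ we have $a_1\cdots a_j\in\psi(zw)=\psi(z)$, so
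by~\eqref{eq:greedy} the word $z_1\cdots z_j$ is a prefix of $z$. As $w$ is
nonempty, $j\neq r$, and so $j=k$.

Two of the $k+1$ prefixes $z_1\cdots z_i$, $0\leq i\leq k$, have the same
image in $M$. Hence $z=fgg'$, where $\phi(fg)=\phi(f)$ and $g$ contains
every letter of $g'w$. Put $z'=fg^\ell g'$, with $\ell$ an exponent for $N$.
Then $\phi(z')=\phi(z)$, and~\eqref{eq:J} gives
$\chi(z'b)=\chi(fg^\ell)=\chi(z')$ for all $b\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose $(\chi,h)$ computes $\phi$, where $\chi$ maps into a monoid in \J\
and $h$ into $K\in\V$. Fix $p,q$. For each $s\in\phi(\psi^{-1}(p))$ and
$t\in\phi(\psi^{-1}(q))$, Lemmas~\ref{lem:pump} and~\ref{lem:absorb} give a
homomorphism $B_{p,q}^*\to K$ whose value at $u$ determines $s\phi(u)t$.
Together, these finitely many values determine the class of $u$ in
$M_{p,q}$. So $M_{p,q}$ is a quotient of a submonoid of a finite power of
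$K$, and lies in \V.

The converse follows the local-global argument of~\cite{KS}. Suppose every
$M_{p,q}$ is in \V, and annotate with $\psi$. Call a letter $(p,a,q)$
\emph{idle} if $a\in B_{p,q}$, and \emph{active} otherwise.
By~\eqref{eq:mono}, an active letter occurs at most once in an annotation,
and two active letters occur in the same order in all annotations containing
both. Fix an element $g\neq1$ of a monoid in \V. Let $h$ be the direct
product of the following homomorphisms, each of which sends all letters not
mentioned to $1$:
\begin{itemize}
\item for each active letter, the one sending that letter to $g$;
\item for each $p,q$, the one sending every idle letter $(p,a,q)$ to the
class of $a$ in $M_{p,q}$.
\end{itemize}
Then $h$ maps into a monoid in \V. We show that $(\psi,h)$ computes $\phi$.

Let $\psi(w)=\psi(w')$ and $h(\tau(w))=h(\tau(w'))$. The two annotations
have the same active letters in the same order. Displaying these positions
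gives
\[
w=w_0a_1w_1\cdots a_rw_r,\qquad w'=w_0'a_1w_1'\cdots a_rw_r'.
\]
Call $(\psi(z),\psi(y))$ the \emph{state} of a cut of a word into a prefix
$z$ and a suffix $y$. Both words start in state $(1,\psi(w))$. A letter
$(p,a,q)$ leads from state $(p,\psi(a)q)$ to state $(p\psi(a),q)$, which is
a change exactly when the letter is active. By monotonicity, a state once
left never recurs. Thus all cuts within $w_i$ and $w_i'$ have one state
$(p_i,q_i)$, and these states are distinct for distinct $i$. The component
of $h$ indexed by $p_i,q_i$ now shows that $w_i$ and $w_i'$ have the same
class in $M_{p_i,q_i}$. Finally,
\[
\psi(w_0'a_1\cdots w_{i-1}'a_i)=p_i,\qquad
\psi(a_{i+1}w_{i+1}\cdots a_rw_r)=q_i.
\]
So we can replace $w_i$ by $w_i'$ for $i=0,\ldots,r$ in turn without
changing the image under $\phi$, and $\phi(w)=\phi(w')$.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} attaches to $\phi:A^*\to M$ a single
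monoid $K$, the syntactic monoid of the languages $\tau(\phi^{-1}(m))$ with
subword length $|M|$. This monoid does not depend on $n$, and for every
$n\geq1$ we have $M\in\V_{n+1}$ if and only if $K\in\V_n$. In logical terms,
annotation by subwords removes exactly one block of quantifiers.

\begin{thebibliography}{99}

\bibitem{FKL} L.~Fleischer, M.~Kufleitner and A.~Lauser. The half-levels of
the $\FO^2$ alternation hierarchy. \emph{Theory Comput. Syst.}
61(2):352--370, 2017.

\bibitem{KS} A.~Krebs and H.~Straubing. An effective characterization of the
alternation hierarchy in two-variable logic. arXiv:1205.4802, 2012 (the
version discussed here). Also in \emph{FSTTCS 2012}, LIPIcs 18, 86--98, and
\emph{ACM Trans. Comput. Logic} 18(4), 2017.

\bibitem{KL} M.~Kufleitner and A.~Lauser. Quantifier alternation in
two-variable first-order logic with successor is decidable. In \emph{STACS
2013}. arXiv:1212.6500.

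\bibitem{KW} M.~Kufleitner and P.~Weil. The $\FO^2$ alternation hierarchy is
decidable. In \emph{CSL 2012}, LIPIcs 16, 426--439.

\bibitem{Pi} J.-\'E.~Pin. \emph{Varieties of Formal Languages}. Plenum,
1986.

\bibitem{Pl} T.~Place. The amazing mixed polynomial closure and its
applications to two-variable first-order logic. In \emph{LICS 2022}.
Extended version: arXiv:2202.03989.

\bibitem{PZ} T.~Place and M.~Zeitoun. A transfer theorem for the separation
problem. arXiv:1501.00569, 2015.

\bibitem{Si} I.~Simon. Piecewise testable events. In \emph{Automata Theory
and Formal Languages}, LNCS 33, 214--222, 1975.

\bibitem{St} H.~Straubing. Algebraic characterization of the alternation
hierarchy in $\FO^2[<]$ on finite words. In \emph{CSL 2011}, LIPIcs 12,
525--537.

\bibitem{TW} D.~Th\'erien and T.~Wilke. Over words, two variables are as
powerful as one quantifier alternation. In \emph{STOC 1998}, 234--240.

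\bibitem{Ti} B.~Tilson. Categories as algebra: an essential ingredient in
the theory of monoids. \emph{J. Pure Appl. Algebra} 48:83--198, 1987.

\bibitem{WI} P.~Weis and N.~Immerman. Structure theorem and strict
alternation hierarchy for $\FO^2$ on words. \emph{Log. Methods Comput. Sci.}
5(3), 2009.

\end{thebibliography}

\end{document}
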